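# Optimal estimation of causal effects in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural nested models in continuous time describe how a treatment that is adapted to a patient's state shifts the distribution of a survival time or another outcome. Lok [(2008) *Ann. Statist.* **36** 1464–1507] proved that the associated estimators are consistent and asymptotically normal, given a parametric model for treatment changes and an estimating equation with a unique, nondegenerate zero. The optimal estimator was left open. We determine the local asymptotic minimax risk exactly, and construct one estimator that attains it under a parametric or a Cox model for treatment changes. No smoothness or moment condition is placed on the distribution of the outcome or the covariates. The assumptions on the estimating equation are replaced by identification conditions which are necessary, and which hold for every nonredundant model if treatment can be stopped. Without a model for treatment changes, consistent estimation remains possible but uniformly consistent estimation does not.

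*Key words and phrases.* Causality in continuous time, Cox model, identification, local asymptotic minimax risk, structural nested models.

## 1. Introduction

In many observational studies treatment is started, changed and stopped at irregular times, in response to patient characteristics that earlier treatment has itself affected. Regression on these characteristics then does not give the effect of treatment. The structural nested models of Robins (1992, 1998) avoid this problem. One removes the modeled effect from the observed outcome, and estimates its parameter $\psi$ by requiring that what remains does not predict treatment changes. Vansteelandt and Joffe (2014) give a review.

Lok (2008, 2017) made this method rigorous in continuous time without rank preservation. Theorem 10.2 of Lok (2008) states that the estimators are consistent and asymptotically normal. It requires a parametric model for treatment changes, and a weight function for which the expected estimating equation has a single zero with nonsingular derivative. It does not say when such a weight function exists. The same article lists as open problems the optimal choice of estimator and the asymptotics under a Cox model for treatment changes.

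In discrete time, optimal procedures were proposed by Robins (1993, 1997), and identification is treated in Lok et al. (2004). In continuous time the closest work is Yang, Pieper and Cools (2020). For an accelerated failure time model with one permanent discontinuation of treatment, they describe the influence functions and obtain doubly robust estimators, allowing a Cox model and censoring. They regard the score for $\psi$ as intractable, and optimize only over equations that are linear in the mimicking outcome. Wang, Liu and Yang (2024) extend this approach to intermittent treatment, with the same restriction. Yang (2022) obtains local efficiency in models for the mean.

This article solves both open problems for general smooth shift functions, for survival and nonsurvival outcomes. With each distribution $P$ in the model we associate a matrix $\Sigma$, which is no larger than the asymptotic covariance of any of Lok's estimators. We prove that

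$$\lim_{\delta\downarrow0}\ \liminf_{n\to\infty}\ \inf_{\tilde\psi_n}\ \sup_{Q\in\mathcal U_\delta}E_Q\,\ell\big(\sqrt n(\tilde\psi_n-\psi_Q)\big)=\int\ell\,d\mathcal N(0,\Sigma),$$

where $\mathcal U_\delta$ is a neighborhood of $P$ that does not shrink with $n$. One explicit estimator attains this value (Theorems 6.1 and 7.1). The only requirement on $P$ is that the parameters are identified, globally and to first order. In particular, we do not assume that a score for $\psi$ exists. Theorem 4.2 shows that identification of $\psi$ follows from positivity, and in fact identifies the shift function nonparametrically. Section 8 shows what is lost without a model for treatment changes.

Several tools are borrowed. The estimator is a generalized method of moments estimator (Hansen, 1982) with a growing number of moments, as suggested by Chamberlain (1987). The definition of $\Sigma$ follows the variational Fisher information of Huber (1981). Adaptation without smoothness goes back to Stone (1975), uniform adaptation to Bickel and Klaassen (1986), and minimax bounds on fixed neighborhoods to Koshevnik and Levit (1976). The lower bound uses a commutator estimate like that of DiPerna and Lions (1989), with a kernel chosen to make it small, as in Ambrosio (2004).

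## 2. Setting and notation

For each of $n$ independent patients we observe $O=(Y,\overline Z)$. Here $Y$ is a real outcome and $\overline Z$ is a cadlag path of covariates and treatment on $[0,\tau]$, with values in $\mathbb R^m$. The path may jump infinitely often. There is no censoring. We consider two kinds of outcome.

- For a *nonsurvival outcome*, any real value may accompany any path. We write $O^y=(y,\overline Z)$.
- For a *survival outcome*, $Y>0$, and $Z(t)$ takes a reserved value exactly when $t\ge Y$. For $0<y\le Y$, we write $O^y$ for the observation of a patient who has the same path before $y$ and dies at $y$. This is again a possible observation.

Treatment changes of $q$ types are counted by $N=(N_1,\dots,N_q)$, where $N(t)$ is a function of the history $\overline Z_t$. The components have no common jumps. For a survival outcome, $N$ does not jump at or after $Y$. We assume that $N$ has a bounded intensity $\lambda$ with respect to $\sigma(\overline Z_t)$, and write $dM=dN-\lambda\,dt$. The total count $N_\bullet=\sum_jN_j(\tau)$ then has all exponential moments.

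Let $\mathcal S$ be the space of triples $(j,t,\overline z_{t-})$, with the countably generated projection $\sigma$-algebra. Predictable processes indexed by $j$ are the measurable functions on $\mathcal S$. We usually suppress this argument. Thus, for $h$ on $\mathbb R\times\mathcal S$, $h(X)$ stands for $h(X(t),j,t,\overline Z_{t-})$. An integral over time written without limits runs over $(0,\tau]$ and includes the sum over $j$. The empirical measure is $P_n$, and $C$ denotes constants that may change from line to line.

## 3. The models for treatment effect and treatment changes

Let $Y^{(t)}$ be the outcome had treatment been switched to baseline at time $t$. A model for the treatment effect is a family of infinitesimal shift functions $D_\psi$, with $\psi$ in a compact set $\Psi\subset\mathbb R^p$. It defines $X_\psi$ by

$$X_\psi'(t)=D_\psi(X_\psi(t),t;\overline Z_{t-}),\qquad X_\psi(\tau)=Y.\tag{3.1}$$

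**Assumption 3.1** (Shift function). For $\psi$ in an open convex set containing $\Psi$, $D_\psi(y,t;\overline z_{t-})$ is measurable and twice continuously differentiable in $(y,\psi)$. The function and these derivatives are uniformly bounded. Along each path, $D_\psi$ and $\partial_\psi D_\psi$ are left-continuous in $t$. For a survival outcome, $D_\psi=0$ for $t>Y$, and $D_\psi(t,t;\cdot)\le1-c_0$ for a constant $c_0>0$.

The examples $D_\psi=(1-e^{\psi^\top B(t)})1\{\text{treated just before }t\}$ satisfy this assumption if $B$ is bounded and left-continuous. Write $X=X_{\psi_0}$ and $\dot X=\partial_\psi X_\psi|_{\psi_0}$ for the true value $\psi_0$.

As in Theorem 10.2 of Lok (2008), the model is called correct if $X(t)$ is distributed as $Y^{(t)}$ given $\overline Z_t$. Suppose in addition that $\lambda$ is left-continuous, that $Y^{(\cdot)}$ is cadlag and almost surely has no jump in common with $N$, and that $\lambda$ remains the intensity when $(Y^{(s)}:s\le t)$ is added to the history (no unmeasured confounding). Then Theorem 8.5 of that article gives

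$$E\int h(X)\,dM=0\tag{3.2}$$

for all bounded $h$ that are jointly continuous in $y$ and left-continuous in $t$. These functions determine finite measures, so (3.2) holds for all bounded measurable $h$.

Given $\overline Z_{t-}$, the variables $X(0)$ and $X(t)$ determine each other. Hence the processes $h(X)$ are the predictable processes of $\mathcal G_t=\sigma(\overline Z_t,X(0))$, and (3.2) says that $M$ is a $\mathcal G$-martingale. Conversely, under (3.2) the choice $Y^{(t)}=X(t)$ satisfies all the above assumptions on counterfactuals. We therefore take (3.2), for all bounded measurable $h$, as the definition of the model.

**Assumption 3.2** (Treatment changes). One of the following holds, with $\theta$ in a compact set $\Theta$.

(a) *Parametric model.* $\lambda=\lambda_\theta$, where $\lambda_\theta$ and its first two derivatives in $\theta$ are uniformly bounded on an open convex set containing $\Theta$.

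(b) *Cox model.* $\lambda_j(t)=\alpha_j(t)r_{\theta,j}(t)$, where $r_\theta=R\exp(\theta^\top L)$. The at-risk indicator $R$ and the bounded vector $L$ are known functions on $\mathcal S$. The $\alpha_j$ are unknown measurable functions bounded by a fixed constant.

For a survival outcome, $\lambda_\theta$ and $R$ vanish for $t>Y$.

Let $\mathcal P$ be the set of distributions $Q$ that satisfy (3.2) and Assumption 3.2 for some $\eta_Q=(\psi_Q,\theta_Q)\in\Psi\times\Theta$. If several values fit, each counts as a separate element. Throughout, $P\in\mathcal P$ has parameter $\eta_0=(\psi_0,\theta_0)$, and $E=E_P$.

Put $\lambda^P_\theta=\lambda_\theta$ in case (a). In case (b) put $\lambda^P_\theta=r_\theta\,E\lambda/Er_\theta$ at each $(j,t)$, with $0/0=0$. In both cases $\lambda^P_{\theta_0}=\lambda$. Let $\dot\lambda=\partial_\theta\lambda_\theta^P|_{\theta_0}$.

**Assumption 3.3** (Nondegenerate nuisance parameter). $\lambda^P_\theta=\lambda$ almost everywhere only if $\theta=\theta_0$, and $v^\top\dot\lambda=0$ almost everywhere only if $v=0$.

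In the Cox model this says that the partial likelihood information is nonsingular.

## 4. Identification of the treatment effect

Let $\mathcal H$ be the space of bounded measurable functions on $\mathbb R\times\mathcal S$ that have a bounded derivative $\partial_yh$, continuous in $y$. Define

$$V(h)=E\int\partial_yh(X)\,\dot X\,dM\in\mathbb R^p .$$

This need not vanish, because $\dot X(t)$ depends on treatment after $t$.

**Definition 4.1.** The parameter $\psi$ is *identified* at $P$ if (3.2) holds for no $X_\psi$ with $\psi\in\Psi\setminus\{\psi_0\}$. It is *identified to first order* if $V$ maps $\mathcal H$ onto $\mathbb R^p$.

In the rest of this section, a component $A(t)\in\{0,1\}$ of $Z(t)$ indicates that the patient is alive and on a treatment other than baseline. Shift functions vanish when $A(t-)=0$. The process $N_1$ counts the jumps of $A$ from 0 to 1, and $N_2$ counts the jumps from 1 to 0 other than at death.

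**Theorem 4.2** (Identification). *Suppose that $\lambda_2(t)>0$ almost everywhere on $\{A(t-)=1\}$.*

(a) *Let $D$ and $\tilde D$ be bounded shift functions that are Lipschitz in $y$. If their solutions $X$ and $\tilde X$ both satisfy (3.2), then $X\equiv\tilde X$ almost surely.*

(b) *Under Assumption 3.1, if $v^\top V(h)=0$ for all $h\in\mathcal H$, then $v^\top\dot X\equiv0$ almost surely.*

So if treatment can always be stopped, the conditions of Definition 4.1 fail only when the parametrization is redundant. That is, $X_\psi\equiv X$ for some $\psi\ne\psi_0$, or $v^\top\dot X\equiv0$ for some $v\neq0$. Taking $\tilde D=0$ shows also that every nonzero effect gives $E\int h(Y)\,dM\ne0$ for some $h$. These are the expectations on which the tests in Section 11 of Lok (2008) are based.

The proof uses inverse probability weights, as in Røysland (2011), and the uniqueness of a drift, as in Sun and Crawford (2022).

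*Proof.* For a stopping time $T\le\tau$ of $\sigma(\overline Z_t)$, put

$$\pi_T=1\{N_1(\tau)=N_1(T)\}\exp\int_T^\tau\lambda_1(t)\,dt .$$

Then $\pi_T-1$ is the integral over $(T,\tau]$ of the bounded predictable process $-1\{N_1(t-)=N_1(T)\}\exp\int_T^t\lambda_1$ with respect to $M_1$. Hence $E(\pi_T\mid\mathcal G_T)=1$. If $A(T)=0$ and $\pi_T\ne0$, then $A=0$ on $[T,\tau]$, so $X(T)=Y$. For bounded $g$, therefore,

$$E\big[g(X(T),T,\overline Z_{T-})1\{A(T)=0\}\big]=E\big[g(Y,T,\overline Z_{T-})1\{A(T)=0\}\pi_T\big].\tag{4.1}$$

(a) The right side of (4.1) is the same for $X$ and $\tilde X$. Define the measure $\nu(g)=E\int_0^\tau g(X(t),t,\overline Z_{t-})\,dt$, and likewise $\tilde\nu$. Deterministic times $T$ give $\nu=\tilde\nu$ on $\{A(t-)=0\}$. Summing (4.1) over the jump times of $N_2$ and using (3.2) gives $\nu(g\lambda_2)=\tilde\nu(g\lambda_2)$. By positivity, $\nu=\tilde\nu$ everywhere.

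Let $\phi'$ be continuous with compact support, let $F\in\sigma(\overline Z_{t_0})$, and put $b_k(t)=1_F\min\{k(t-t_0)^+,1\}$. Then

$$E\,b_k(\tau)\phi(Y)=\nu(b_k'\phi)+\nu(b_k\phi'D).$$

The same identity holds with $\tilde\nu$ and $\tilde D$. Subtracting and letting $k\to\infty$ gives $\nu\big(1_F1_{(t_0,\tau]}\phi'(D-\tilde D)\big)=0$. These test functions determine finite measures, so $D=\tilde D$ $\nu$-almost everywhere. Thus $X$ almost surely solves the equation for $\tilde X$, whose solution is unique.

(b) Evaluating the derivatives of $D$ along $X$, put

$$J(t)=\exp\int_0^t\partial_yD,\qquad e(t)=v^\top\partial_\psi D/J(t),\qquad\Xi_t=\int_t^\tau e(u)\,du .$$

The processes $J$, $1/J$ and $e$ are bounded and $\mathcal G$-predictable. Differentiating (3.1) gives $v^\top\dot X(t)=-J(t)\Xi_t$. The functions $\partial_yh$ determine finite measures, so the hypothesis implies

$$E\int H\,\Xi\,dM=0\quad\text{for all bounded $\mathcal G$-predictable }H.\tag{4.2}$$

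Since $\Xi_0-\Xi_t$ is predictable, $\Xi_0$ is orthogonal to every $\int H\,dM$. In particular it is orthogonal to $F(\pi_T-1)$ for bounded $\mathcal G_T$-measurable $F$. The same is true of $\Xi_0-\Xi_T$, which is $\mathcal G_T$-measurable. Hence

$$E\big[F\,\Xi_T1\{A(T)=0\}\big]=E\big[F\,\Xi_T1\{A(T)=0\}\pi_T\big]=0,\tag{4.3}$$

because $e$ vanishes after $T$ on $\{A(T)=0,\pi_T\neq0\}$.

Summing over the jump times of $N_2$ and using (4.2) gives $E\int_0^\tau H\,\Xi\,\lambda_2\,dt=0$. Take $H=e\,1_{(t_0,\tau]}1\{\lambda_2>1/k\}/\lambda_2$ and let $k\to\infty$. By positivity,

$$0=E\int_{t_0}^\tau e(t)\,\Xi_t\,dt=\tfrac12E\,\Xi_{t_0}^2 .$$

This holds for every $t_0$, and $\Xi$ is continuous. ∎

In the running example of Lok (2008), treatment is never stopped. The same argument covers that case.

**Corollary 4.3** (Treatment that is never stopped). *Let Assumption 3.1 hold, and let treatment start at most once, at a time $T>0$, and never stop. Suppose that on $\{T<\tau\}$ we have $X_\psi(T)=\gamma_\psi(Y,T,\overline Z_{T-})$, with $\gamma_\psi$ strictly increasing in $Y$. If $X_\psi$ satisfies (3.2), then $X_\psi(T)=X(T)$ almost surely on $\{T<\tau\}$. If $v^\top V=0$, then $v^\top\dot X(T)=0$ almost surely on $\{T<\tau\}$.*

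*Proof.* Take $\tilde X=X_\psi$. As above, $\nu=\tilde\nu$ on $\{A(t-)=0\}$. Multiplying by $\lambda_1$ and using (3.2) shows that $X_\psi(T)$ and $X(T)$ have the same distribution given $(T,\overline Z_{T-})$. Two increasing functions of the same variable with the same distribution agree almost surely.

For the second claim, (4.3) at deterministic times and (4.2) give $E\int_0^\tau H\,\Xi\,dN_1=0$. Now $\Xi_T$ is a bounded function of $(X(T),T,\overline Z_{T-})$. So $H$ can be chosen to equal $\Xi_T$ at $T$, and $\Xi_T=0$. ∎

**Example 4.4** (Prophylaxis in AIDS patients). In Examples 5.1 and 5.2 of Lok (2008), $\gamma_\psi=Y+(e^{\psi^\top B}-1)(Y\wedge\tau-T)$, where the vector $B$ is determined before $T$. Hence $\psi$ is identified in both senses whenever $E[BB^\top1\{T<\tau\}]$ is nonsingular.

## 5. The smallest asymptotic variance

Put $\|h\|^2=E\int h(X)^2\lambda\,dt$, which is the variance of $\int h(X)\,dM$. If $\psi$ is identified to first order, define the nonnegative definite matrix $\Sigma$ by

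$$a^\top\Sigma a=\inf\{\|h\|^2:h\in\mathcal H,\ V(h)=a\},\qquad a\in\mathbb R^p .\tag{5.1}$$

The right side is a quadratic form, being the quotient of one by a linear subspace. We also put $V_\theta(h)=-E\int h(X)\dot\lambda\,dt$.

Suppose that the hypotheses of Theorem 10.2 of Lok (2008) hold for a vector $h$ of weight functions. The rows of the derivative matrix $V_0$ in that theorem are the values of $(V^\top,V_\theta^\top)$ at the components of $h$. A unique zero and a nonsingular $V_0$ therefore imply Assumption 3.3 and both parts of Definition 4.1. The asymptotic variance of that estimator of $a^\top\psi$ is $\|g\|^2$ for $g=(a^\top,0)V_0^{-1}h$, and $V(g)=a$. So it is at least $a^\top\Sigma a$.

For smooth distributions, $\Sigma$ has a closed form. Take the conditional expectation of $\dot X(t)$ given $(X(t),j,t,\overline Z_{t-})$, once under the measure $dN\,dP$ and once under $\lambda\,dt\,dP$. Let $\Delta$ be the first minus the second. Then $V(h)=E\int\partial_yh(X)\Delta(X)\lambda\,dt$. Suppose that $X(t)$ has a density $f$ given $\overline Z_{t-}$ where $\lambda>0$, that $f\Delta$ is absolutely continuous in $y$, and that

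$$h^*=-\partial_y(f\Delta)/f$$

has finite norm. Integration by parts gives $V(h)=E\int h\,h^*\lambda\,dt$. Since $\mathcal H$ is dense for $\|\cdot\|$, we obtain $\Sigma^{-1}=E\int h^*h^{*\top}\lambda\,dt$. None of this smoothness is used below.

**Example 5.1** (Treatment switched on and off). Let $A$ start at 0 and switch in both directions at rate one. Let $D_\psi=\psi A(t-)$, and let $X(0)$ be independent of $A$ with distribution $F$. Then $\Delta=\pm(1-e^{-2(\tau-t)})/2$, and the Cauchy–Schwarz inequality gives

$$\Sigma^{-1}=\frac{I(F)}4\int_0^\tau(1-e^{-2t})^2\,dt,\qquad I(F)=\sup_\phi\frac{(\int\phi'\,dF)^2}{\int\phi^2\,dF}.$$

Here $I(F)$ is Huber's Fisher information. If $F$ is uniform, then $\Sigma=0$, whereas every fixed weight function gives a positive variance.

We next define the neighborhoods. Two observations $O$ and $O'$ are *$\delta$-close* if $|Y-Y'|\le\delta$ and $O^y=O'^{\,y}$ for $y=Y\wedge Y'$. Thus their histories agree, up to the earlier death if the outcome is survival. Let $\mathcal U_\delta$ be the set of $Q\in\mathcal P$ that can be coupled with $P$ so that the observations are $\delta$-close with probability at least $1-\delta$. It contains every $Q\in\mathcal P$ within total variation distance $\delta$ of $P$.

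A *loss function* $\ell$ is a bounded, continuous, nonnegative function on $\mathbb R^p$ whose sublevel sets are convex and symmetric.

## 6. Consistency and asymptotic normality

Choose a countable algebra that generates the $\sigma$-algebra of $\mathcal S$. Choose also countably many functions $\phi$ with $|\phi|,|\phi'|,|\phi''|\le1$ whose span is dense in $C_0^1(\mathbb R)$. Enumerate the products $\phi(y)1_S$, with $S$ in the algebra, as $h_1,h_2,\dots$. These functions determine finite signed measures. Let $K=K_n\to\infty$ with $K_n=n^{o(1)}$, and put $\mathbf h=(h_1,\dots,h_K)^\top$.

In the parametric model, define

$$\Phi_n(\eta)=P_n\int\mathbf h(X_\psi)(dN-\lambda_\theta\,dt),\qquad W_n(\eta)=P_n\int\mathbf h(X_\psi)^{\otimes2}\,dN .$$

In the Cox model, write $\bar F_n=P_n[Fr_\theta]/P_nr_\theta$ for the risk set average of a process $F$ at $(j,t)$, and define

$$\Phi_n(\eta)=P_n\int\big(\mathbf h(X_\psi)-\bar{\mathbf h}_n\big)\,dN,\qquad W_n(\eta)=P_n\int\big(\mathbf h(X_\psi)-\bar{\mathbf h}_n\big)^{\otimes2}\,dN .$$

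Let $B_n=\partial\Phi_n/\partial\eta$, and let $\check\eta$ be a measurable minimizer of $|\Phi_n|$ on $\Psi\times\Theta$. With $\hat B=B_n(\check\eta)$ and $\hat\Omega=W_n(\check\eta)+K^{-1}I$, put

$$\hat\Gamma=(\hat B^\top\hat\Omega^{-1}\hat B)^{-1},\qquad(\hat\psi,\hat\theta)=\check\eta-\hat\Gamma\hat B^\top\hat\Omega^{-1}\Phi_n(\check\eta).$$

Use a generalized inverse if necessary. Let $\hat\Sigma$ be the $\psi$-block of $\hat\Gamma$.

**Theorem 6.1** (Consistency and asymptotic normality). *Suppose that Assumptions 3.1–3.3 hold, and that $\psi$ is identified at $P$ and identified to first order.*

(a) *Under $P$, $\sqrt n(\hat\psi-\psi_0)\leadsto\mathcal N(0,\Sigma)$, and $\hat\Sigma\to\Sigma$ in probability.*

(b) *For every loss function,*

$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{Q\in\mathcal U_\delta}E_Q\,\ell\big(\sqrt n(\hat\psi-\psi_Q)\big)\le\int\ell\,d\mathcal N(0,\Sigma).$$

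(c) *For every $x>0$, even if $\Sigma$ is singular,*

$$\lim_{\delta\downarrow0}\liminf_{n\to\infty}\inf_{Q\in\mathcal U_\delta}Q\big(n(\hat\psi-\psi_Q)^\top\hat\Sigma^{-1}(\hat\psi-\psi_Q)\le x\big)\ge\Pr(\chi^2_p\le x).$$

Define $\Phi_Q,B_Q,W_Q$ and $\bar F_Q$ by replacing $P_n$ with $E_Q$. In the parametric model read $\bar F_Q=0$. In both models,

$$\Phi_P(\eta)=E\int\mathbf h(X_\psi)(dN-\lambda^P_\theta\,dt),$$

and the $k$th row of $B_P(\eta_0)$ is $(V(h_k)^\top,V_\theta(h_k)^\top)$. Let $\Gamma_K(Q)$ be the analogue of $\hat\Gamma$, evaluated at $\eta_Q$, and let $\Sigma_K(Q)$ be its $\psi$-block. If $B_Q=B_Q(\eta_Q)$ has full column rank, then

$$a^\top\Gamma_K(Q)a=\min\{c^\top W_Qc+|c|^2/K:\ B_Q^\top c=a\}.\tag{6.1}$$

Padding $c$ with zeros shows that $\Gamma_K(Q)$ decreases in $K$.

**Lemma 6.2.** *Under the conditions of Theorem 6.1, $\eta_0$ is the only common zero of all components of $\Phi_P$. The first $K_0$ rows of $B_P(\eta_0)$ have full column rank for some $K_0$, and $\Sigma_K(P)\downarrow\Sigma$.*

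*Proof.* If all components vanish at $\eta$, then $E\int h(X_\psi)(dN-\lambda_\theta^P\,dt)=0$ for all bounded $h$. Functions free of $y$ give $\lambda^P_\theta=\lambda$, so $\theta=\theta_0$. Then (3.2) holds for $X_\psi$, so $\psi=\psi_0$.

Every $h\in\mathcal H$ can be approximated by functions $g$ in the span of the $h_k$, in the sense that

$$E\int\big(|g-h|^2+|\partial_yg-\partial_yh|^2\big)(X)\,dt\to0 .$$

Indeed, after a smooth cutoff in $y$, $h$ is a bounded measurable map from $\mathcal S$ to the separable Banach space $C^1_0(\mathbb R)$. Such a map is an $L^2$-limit of simple maps with sets in the algebra and values in the span of the $\phi$. By (3.2) and the boundedness of $\lambda$, $\dot\lambda$ and $\dot X$, the approximation gives $\|g-h\|\to0$, $V(g)\to V(h)$ and $V_\theta(g)\to V_\theta(h)$.

So if $(v,v')$ is annihilated by all rows, then $v^\top V+v'^\top V_\theta=0$ on $\mathcal H$. Functions free of $y$ give $v'=0$, and then $v=0$. This yields $K_0$.

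Apply (6.1) with $(a,0)$ in place of $a$, and write $g=c^\top\mathbf h$. Then $c^\top W_Pc=\|g-\bar g_P\|^2$ and $V(g-\bar g_P)=a$. Hence $\Sigma_K(P)\ge\Sigma$.

Conversely, let $V(h)=a$. Subtract from $h$ the conditional expectation of $h(X)$ given $(j,t,\overline Z_{t-})$ under $dt\,dP$. This leaves $V(h)$ unchanged, does not increase $\|h\|$, and makes $V_\theta(h)=0$. Approximate the result by $g$ as above, and restore the constraints $V(g)=a$, $V_\theta(g)=0$ by a small combination of $h_1,\dots,h_{K_0}$. Since $\|g-\bar g_P\|\le\|g\|$, letting $K\to\infty$ and then improving the approximation gives $\lim a^\top\Sigma_K(P)a\le\|h\|^2$. ∎

*Proof of Theorem 6.1.* Let $Q_n\in\mathcal U_{\delta_n}$ with $\delta_n\to0$, and put $\eta_n=\eta_{Q_n}$. All stochastic orders refer to sampling from $Q_n$. We use the estimates of Lemma B.1.

*The preliminary estimator.* We have $\Phi_{Q_n}(\eta_n)=0$. Hence

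$$|\Phi_n(\check\eta)|\le|\Phi_n(\eta_n)|=O_P(Kn^{-1/2}).$$

Each fixed entry of $\Phi_n$ or $B_n$ converges in probability, uniformly in $\eta$, to that of $\Phi_P$ or $B_P$. By compactness and Lemma 6.2, $\eta_n\to\eta_0$ and $\check\eta\to\eta_0$ in probability. In the first $K_0$ components,

$$\Phi_n(\check\eta)-\Phi_n(\eta_n)=\big(B_P(\eta_0)+o_P(1)\big)(\check\eta-\eta_n).$$

Therefore $|\check\eta-\eta_n|=O_P(Kn^{-1/2})$.

*Expansion.* Let $B$, $W$ and $\Gamma$ be the population matrices of $Q_n$ at $\eta_n$, and let $\Omega=W+K^{-1}I$. For fixed $k\ge K_0$ and large $n$,

$$\Gamma\le\Gamma_k(Q_n)\to\Gamma_k(P).\tag{6.2}$$

So $\Gamma$ is bounded. The matrices $B$, $\Omega$ and $\Omega^{-1}$ have norm $O(K)$.

Write $\epsilon_n$ for any term that is $O_P(K^cn^{-1/2})$ for some fixed $c$. Then $\hat B=B+\epsilon_n$ and $\hat\Omega=\Omega+\epsilon_n$, and so $\hat\Gamma=\Gamma+\epsilon_n$. Also,

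$$\Phi_n(\check\eta)=\Phi_n(\eta_n)+\hat B(\check\eta-\eta_n)+n^{-1/2}\epsilon_n .$$

Substituting in the definition of $\hat\eta=(\hat\psi,\hat\theta)$ and using Lemma B.1(c), we find

$$\sqrt n(\hat\eta-\eta_n)=-\sqrt n\,P_n\int\Gamma B^\top\Omega^{-1}\big(\mathbf h(X_{\psi_{Q_n}})-\bar{\mathbf h}_{Q_n}\big)\,dM+\epsilon_n,\tag{6.3}$$

where $M$ is the martingale under $Q_n$. The summands are independent and centered, with third moments $O(K^c)$. Their covariance is $\Gamma B^\top\Omega^{-1}W\Omega^{-1}B\Gamma\le\Gamma$. Let $\Sigma_n^*$ be its $\psi$-block.

*Conclusion.* By (6.2) and Lemma 6.2, every limit point $\Sigma^*$ of $\Sigma_n^*$ satisfies $\Sigma^*\le\Sigma$. Along the corresponding subsequence, Lyapunov's theorem gives $\sqrt n(\hat\psi-\psi_{Q_n})\leadsto\mathcal N(0,\Sigma^*)$. Anderson's lemma gives (b), because the sequence $Q_n$ was arbitrary.

If $Q_n=P$, then $a^\top\Sigma_n^*a$ is the squared norm of a function in $\mathcal H$ at which $V$ equals $a$. Hence $\Sigma\le\Sigma_n^*\le\Sigma_K(P)$, which gives (a).

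For (c), note that $\Gamma^{-1}=O(K^3)$. So we may multiply the $\psi$-part of (6.3) by $\Sigma_K(Q_n)^{-1/2}$ without changing the form of the error terms. The limit points are then centered normal with covariance at most $I$. Since $\Sigma_K(Q_n)^{-1/2}\hat\Sigma\,\Sigma_K(Q_n)^{-1/2}=I+\epsilon_n$, (c) follows. ∎

## 7. No estimator does better

We say that the outcome *has a density* in the following cases. For a nonsurvival outcome, $Y$ has a Lebesgue density given $\overline Z$. For a survival outcome, $1\{Y\le t\}$, $t\ge0$, has an intensity with respect to the observed history.

**Theorem 7.1** (Lower bound). *Suppose that Assumptions 3.1 and 3.2 hold and that $\psi_0$ is interior to $\Psi$. Let $\Lambda$ be a $p\times p$ matrix with $|\Lambda^\top V(h)|\le\|h\|$ for all $h\in\mathcal H$. Then for every $\delta>0$, every loss function and every sequence of estimators,*

$$\liminf_{n\to\infty}\sup_{Q\in\mathcal U_\delta}E_Q\,\ell\big(\sqrt n(\tilde\psi_n-\psi_Q)\big)\ge\int\ell\,d\mathcal N(0,\Lambda\Lambda^\top).$$

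*The supremum may be restricted to distributions with the same intensity function as $P$. If the outcome has a density, it may also be restricted to distributions within total variation distance $\delta$ of $P$.*

By (5.1), $\Lambda=\Sigma^{1/2}$ is allowed. Together with Theorem 6.1(b), this proves the formula in the Introduction. It also shows that knowing $\lambda$ does not reduce the risk.

Both identification conditions are necessary. If $\psi$ is not identified, two parameter values fit the same distribution. If $v^\top V=0$ for some $v\neq0$, then $\Lambda=cvv^\top$ is allowed for every $c$, so no estimator is uniformly $\sqrt n$-consistent on any $\mathcal U_\delta$.

The difficulty in the proof is that $P$ need not lie on any smooth curve in $\mathcal P$ along which $\psi$ changes. We therefore first add a little noise to the outcome. The noise only decreases the outcome, so that covariates after death are never needed.

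*Proof.* Fix $\varepsilon\in(0,1)$, and put $\psi_s=\psi_0+\Lambda s$ for $s$ near $0$ in $\mathbb R^p$.

*Step 1: A change of scale.* For $y\le Y$, put $G_s(y)=X_{\psi_s}(0;O^y)$ for a nonsurvival outcome. For a survival outcome put $G_s(y)=\log X_{\psi_s}(0;O^y)$, $0<y\le Y$. Let $U=G_0(Y)$ and $\varphi_s=G_s\circ G_0^{-1}$. These objects depend on $O$.

By Lemma A.1(c), $\varphi_s$ is an increasing bi-Lipschitz map of $(-\infty,U]$ onto $(-\infty,G_s(Y)]$. Both $\varphi_s(u)$ and the logarithm of its left derivative $\varphi_s'(u)$ are continuously differentiable in $s$, with uniformly bounded gradients. Let $w(u)=\partial_s\varphi_s(u)|_{s=0}$. Then $w$ is bounded and Lipschitz, and its left derivative $w'=\partial_s\varphi_s'|_{s=0}$ is bounded and left-continuous.

*Step 2: The noise.* Let $\xi$ be independent of $O$, with a density $\kappa$ such that $\sqrt\kappa$ is smooth with compact support in $(0,\infty)$ and

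$$E\big(1+\xi\kappa'(\xi)/\kappa(\xi)\big)^2\le\varepsilon^2.\tag{7.1}$$

The left side is the Fisher information for location of $\log\xi$. It is as small as we like if $\log\xi$ is sufficiently spread out.

For $\sigma>0$ put $U'=U-\sigma\xi$. Its density given $O$ is $k(u)=\sigma^{-1}\kappa((U-u)/\sigma)$. Let $\mathbb P$ be the distribution of $(O,U')$, and let $\mathcal G_t'=\sigma(\overline Z_t,U')$. The process $M$ is a martingale for $\mathcal G_t\vee\sigma(\xi)$, and hence for $\mathcal G'$. Let $\Pi$ be the projection in $L^2(\mathbb P)$ onto the closure of the integrals $\int H\,dM$ with $H$ bounded and $\mathcal G'$-predictable.

*Step 3: A family in $\mathcal P$.* Let $b(O,U')\in\mathbb R^p$ be bounded with mean zero. Let $b^1$ and $b^0$ be bounded versions of its conditional expectations given the $\mathcal G'$-predictable $\sigma$-algebra, under the measures $dN\,d\mathbb P$ and $\lambda\,dt\,d\mathbb P$ respectively. Then

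$$E\Big[b\int H\,dM\Big]=E\int H(b^1-b^0)\lambda\,dt,\qquad\text{so}\qquad\Pi b=\int(b^1-b^0)\,dM .$$

Put $\rho_s=(1+s^\top b^1)/(1+s^\top b^0)$. For bounded predictable $H$,

$$E\Big[(1+s^\top b)\int H\,dN\Big]=E\int H(1+s^\top b^1)\lambda\,dt=E\Big[(1+s^\top b)\int H\rho_s\lambda\,dt\Big].$$

Thus $N$ has $\mathcal G'$-intensity $\rho_s\lambda$ under $(1+s^\top b)\mathbb P$.

We use Girsanov's theorem for point processes (Brémaud, 1981, Chapter VI). If $N$ has bounded intensity $\mu$, and $\rho$ is predictable with $\log\rho$ bounded, then $\exp(\int\log\rho\,dN-\int(\rho-1)\mu\,dt)$ is a probability density under which $N$ has intensity $\rho\mu$. It follows that

$$\mathcal L_s=(1+s^\top b)\exp\Big(-\int\log\rho_s\,dN+\int(\rho_s-1)\lambda\,dt\Big)$$

is a probability density with respect to $\mathbb P$, under which $N$ has $\mathcal G'$-intensity $\lambda$.

For small $s$ we have $U'<G_s(Y)$, because $\xi$ is bounded away from zero. So $Y_s=G_s^{-1}(U')<Y$ is well defined. Let $Q_s$ be the distribution of $O^{Y_s}$ under $\mathcal L_s\mathbb P$.

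For the observation $O^{Y_s}$, the value $X_{\psi_s}(0)$ equals $U'$, or $e^{U'}$ for a survival outcome. Hence $X_{\psi_s}$ is $\mathcal G'$-predictable, up to $Y_s$ in the survival case. In that case the new $dM$ is $1\{t<Y_s\}\,dM$, and the set $\{t<Y_s\}=\{t\le Y,\ G_s(t)<U'\}$ is also $\mathcal G'$-predictable. So (3.2) holds. We conclude that $Q_s\in\mathcal P$, with parameter $\psi_s$ and intensity function $\lambda$.

*Step 4: The score.* The observation $O^{Y_s}$ is a function, not depending on $s$, of $O$ and $G_0(Y_s)=\varphi_s^{-1}(U')$. Let $q_s$ be the density of this pair with respect to $P\otimes du$ on $\{u<U\}$. Then

$$\sqrt{q_s}=\mathcal T_s\sqrt{\mathcal L_sk},\qquad\mathcal T_sf=(f\circ\varphi_s)\sqrt{\varphi_s'},$$

where $f$ is extended by zero to $u\ge U$. The operators $\mathcal T_s$ are contractions on $L^2$. As $s\to0$ they converge strongly to the identity, as one checks on bounded functions that are continuous and compactly supported in $U-u$.

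The gradient of $\mathcal L_s$ at $0$ is $b-\Pi b$. The gradient of $\sqrt{\mathcal L_s}$ is dominated by $Ce^{CN_\bullet}$, and that of $\mathcal T_s\sqrt k$ is bounded with bounded support in $U-u$. By dominated convergence, in $L^2$,

$$\sqrt{\mathcal L_sk}=\sqrt k\big(1+\tfrac12s^\top(b-\Pi b)\big)+o(|s|),\qquad\mathcal T_s\sqrt k=\sqrt k\big(1+\tfrac12s^\top S\big)+o(|s|),$$

where

$$S=w'(U')+w(U')\,k'(U')/k(U').$$

So $q_s$ is differentiable in quadratic mean at $0$, with score

$$S+b-\Pi b=\Pi S+(I-\Pi)(S+b).$$

The variable $S$ is square integrable with mean zero. Choose $b$ with $E|S+b|^2\le\varepsilon^2$.

*Step 5: The information.* Write $S=S_1+S_2$, with $S_1=w(U)k'(U')/k(U')$. Then

$$S_2=w'(U-\sigma\xi)+\frac{\xi\kappa'(\xi)}{\kappa(\xi)}\cdot\frac{w(U)-w(U-\sigma\xi)}{\sigma\xi}\ \longrightarrow\ w'(U)\Big(1+\frac{\xi\kappa'(\xi)}{\kappa(\xi)}\Big)$$

in $L^2$ as $\sigma\downarrow0$. By (7.1), $E|S_2|^2\le C\varepsilon^2$ for small $\sigma$, with $C$ not depending on $\varepsilon$.

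To bound $\Pi S_1$, let $H=g(U')$, where $g$ is a bounded function on $\mathbb R\times\mathcal S$ that vanishes for large $|u|$. The integrals of such processes are dense in the range of $\Pi$. Put $\tilde g(u)=\int g(u-\sigma x)\kappa(x)\,dx$, which is smooth in $u$. Since $\int g(u)k'(u)\,du=-\tilde g'(U)$, integrating over $U'$ given $O$ yields

$$E\Big[S_1\int H\,dM\Big]=-E\Big[w(U)\int\tilde g'(U)\,dM\Big].$$

Put $\hat g=\tilde g$ for a nonsurvival outcome. For a survival outcome put $\hat g(x)=\tilde g(\log x)$, extended by zero to $x\le0$. In both cases $\hat g$ has a bounded continuous derivative, and

$$w(U)\,\tilde g'(U)=\Lambda^\top\dot X(0)\,\hat g'(X(0)).$$

Let $x_\psi(0;t,y)$ be the value at $0$ of the solution of the differential equation in (3.1) that equals $y$ at time $t$. The function $h(y)=\hat g(x_{\psi_0}(0;t,y))$ belongs to $\mathcal H$, and $h(X(t))=\tilde g(U)$. Differentiating $X_\psi(0)=x_\psi(0;t,X_\psi(t))$ in $\psi$ shows that $\dot X(0)\hat g'(X(0))$ differs from $\partial_yh(X(t))\dot X(t)$ by a bounded $\mathcal G$-predictable process. By (3.2), that difference contributes nothing to the expectation. Therefore

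$$\Big|E\Big[S_1\int H\,dM\Big]\Big|=|\Lambda^\top V(h)|\le\|h\|\le\Big(E\int H^2\lambda\,dt\Big)^{1/2},$$

where the last step is Jensen's inequality. Thus $E(e^\top\Pi S_1)^2\le1$ for every unit vector $e$. So for small $\sigma$, the Fisher information $\mathcal I$ of $q_s$ at $0$ is at most $(1+C\varepsilon)^2I$.

*Step 6: The family is near $P$.* As $\sigma\downarrow0$ we have $Y_0\to Y$, so $Q_0\in\mathcal U_{\delta/2}$ for small $\sigma$. By Step 4, $Q_s\to Q_0$ in total variation. Hence $Q_s\in\mathcal U_\delta$ for small $s$.

If the outcome has a density, let $f(y)$ be that density or intensity. Then $EF(O)=E\int F(O^y)f(y)\,dy$ for bounded $F$. Let $\tilde f$ be the density of the image of $f(y)\,dy$ under $G_0$. The map $G_0$ is the same for $O$ and $O^y$ where both are defined. So the total variation distance between $Q_0$ and $P$ is at most

$$E\int|\tilde f(u+\sigma\xi)-\tilde f(u)|\,du .$$

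This tends to zero by continuity of translation in $L^1$ and dominated convergence.

*Step 7: Conclusion.* Fix a small $\sigma$. Append to each observation an independent normal vector with covariance $I$ and mean $((1+C\varepsilon)^2I-\mathcal I)^{1/2}s$. The information is then exactly $(1+C\varepsilon)^2I$, and $\tilde\psi_n$ is an estimator in the enlarged experiment.

We apply Theorem 8.11 of van der Vaart (1998). In a model that is differentiable in quadratic mean at $0$ with nonsingular information $\mathcal J$, it bounds the local asymptotic minimax risk for $\psi_0+\Lambda s$, over values $s=O(n^{-1/2})$, from below by $\int\ell\,d\mathcal N(0,\Lambda\mathcal J^{-1}\Lambda^\top)$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

**Example 7.2** (Total variation without a density). The last sentence of Theorem 7.1 needs its hypothesis. Let treatment start once, at a known rate one, at time $T$. Let there be two equally likely baseline strata. In the first, $D_\psi=\psi A(t-)$ and $X(0)$ is logistic and independent of $T$. In the second, $X(0)=0$ and $D_\psi=\psi\zeta A(t-)$, where $\zeta$ is an independent fair sign revealed at $T$.

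The second stratum contributes nothing to $V$, so $0<\Sigma<\infty$. For $\psi\ne\psi_0$, the bounded variable $\int1\{\text{second stratum},X_\psi(0)=0\}\,dM$ has mean $-\tau e^{-\tau}/2$ under $P$. It has mean zero under every $Q$ with $\psi_Q=\psi$. So $\psi_Q$ is constant on a total variation ball around $P$.

## 8. Estimation without a model for treatment changes

It is natural to ask whether Assumption 3.2 can be dropped as well. For consistency it can.

**Theorem 8.1** (Consistency without a treatment model). *Under Assumption 3.1 there is an estimator that is consistent at every distribution that satisfies (3.2), has intensity bounded by a given constant $C_0$, and identifies $\psi$.*

*Proof.* Partition $\mathcal S$ by the first $\lfloor\frac14\log_2n\rfloor$ sets of the algebra of Section 6. Let $\lambda_n$ be the conditional expectation of $\lambda$ given this partition under $dt\,dP$. By martingale convergence, $E\int|\lambda_n-\lambda|\,dt\to0$.

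In the first half of the sample, let $\hat a$ be the average number of jumps in a cell and $\hat e$ the average time spent there. Put $\hat\lambda=\min(\hat a/\hat e,C_0)$ on that cell, and let $e=E\hat e$. Then

$$e\,|\hat\lambda-\lambda_n|\le|\hat a-\lambda_n\hat e|+C_0|\hat e-e|,$$

and the right side has mean $O(n^{-1/2})$. There are at most $n^{1/4}$ cells, so $\hat\lambda\to\lambda$ in $L^1(dt\,dP)$, in probability.

On the second half of the sample, minimize $\sum_k2^{-k}\big|P_n\int h_k(X_\psi)(dN-\hat\lambda\,dt)\big|$ over $\Psi$. This criterion converges uniformly, in probability, to a continuous function whose only zero is $\psi_0$. ∎

The uniform statements of Theorem 6.1, however, are false without a treatment model. The argument is of the type used by Robins and Ritov (1997).

**Theorem 8.2** (No uniform consistency). *Let $P$ be as in Example 5.1, with $F$ logistic, $\psi_0$ interior to $\Psi$, and an additional independent baseline covariate that is uniform on $[0,1]$. Let $\mathcal V_\delta$ consist of all $Q$ within total variation distance $\delta$ of $P$ that satisfy (3.2) and have a switching intensity between $1/3$ and $3$. For all small $\delta$, every $n$ and every estimator,*

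$$\sup_{Q\in\mathcal V_\delta}Q\big(|\tilde\psi_n-\psi_Q|\ge\delta/(16\tau)\big)\ge1/2 .$$

By Theorem 4.2, $\psi$ is identified at every member of $\mathcal V_\delta$.

*Proof.* Put $s=\delta/(8\tau)$. Let $P_s$ be the distribution of $(Y,\overline A)$ in Example 5.1 with parameter $\psi_0+s$. The logarithm of the logistic density is 1-Lipschitz, so $|dP_0/dP_s-1|\le\delta/4$. Hence

$$P_0=(1-\delta/2)P_s+(\delta/2)P^*,\qquad1/2\le dP^*/dP_s\le3/2 .$$

Let $P^*_u$ be $P^*$ conditioned on $X_{\psi_0+s}(0)=u$. It satisfies (3.2) with parameter $\psi_0+s$, because that variable is constant. As in Step 3 above, its switching intensity is a ratio of two conditional expectations of $dP^*/dP_s$. So it lies in $[1/3,3]$.

Thus $P_0$ is a mixture of $P_s$ and the $P^*_u$. Divide $[0,1]$ into $m$ equal cells, and draw a component of this mixture independently for each cell. Let $Q$ be the random distribution under which $(Y,\overline A)$ follows the component of the cell that contains the covariate. Then $\psi_Q=\psi_0+s$. By the law of large numbers, $Q\in\mathcal V_\delta$ with probability tending to one as $m\to\infty$.

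Given that the $n$ covariates fall in different cells, the average of $Q^n$ equals $P^n$. So these two distributions are within $n^2/m$ in total variation. Every estimate is at least $s/2$ away from $\psi_0$ or from $\psi_0+s$. Letting $m\to\infty$ gives the result. ∎

## 9. Discussion and extensions

For uncensored data, Theorems 6.1 and 7.1 settle the optimal choice of estimator under a parametric or Cox model for treatment changes. The estimator requires no working model for the outcome or the covariates. Its validity does not depend on finding a weight function with a unique zero.

We conclude with the limits of these results. We ask for bounded second derivatives of the two models that the analyst specifies, where Theorem 10.2 of Lok (2008) uses first derivatives. As in that theorem, a correct model is one with the mimicking property. The distributions in our lower bound have this property, but need not satisfy the smoothness conditions of Lok (2017) that are sufficient for it. We do not treat censoring or instantaneous treatment effects. Finally, the results are asymptotic. The choice and order of the functions $h_k$ do not affect the limit, but will matter in finite samples.

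## Appendix A: Solutions of the differential equation

**Lemma A.1.** *Under Assumption 3.1 the following hold, with constants that do not depend on $O$ or $\psi$.*

(a) *The first two derivatives of $X_\psi(t)$ in $\psi$ are bounded. For $\delta$-close observations, $X_\psi$ and $\partial_\psi X_\psi$ differ by at most $C\delta$.*

(b) *For a survival outcome, $\{t<Y\wedge\tau:X_\psi(t)-t\le\delta\}$ has Lebesgue measure at most $C\delta$.*

(c) *The function $\beta_\psi(y)=X_\psi(0;O^y)$ is Lipschitz, and its left derivative $\beta_\psi'$ lies between two positive constants. Moreover, $\beta'_\psi$ is continuously differentiable in $\psi$ with bounded gradient, and both are left-continuous in $y$. For a survival outcome, $y/C\le\beta_\psi(y)\le Cy$ and $|\partial_\psi\beta_\psi(y)|\le Cy$.*

*Proof.* (a) The derivatives in $\psi$ solve linear equations with bounded coefficients. For $\delta$-close observations, the final values differ by at most $\delta$, and the shift functions differ only on a time interval of length at most $\delta$. Gronwall's lemma gives both claims.

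(b) Before $Y\wedge\tau$, the function $u(t)=X_\psi(t)-t$ satisfies $u'\le-c_0+C|u|$. So it decreases at rate at least $c_0/2$ whenever $|u|\le c_0/(2C)$. Since $u(Y\wedge\tau)\ge0$, it is positive before that time. It therefore spends time at most $2\delta/c_0$ below a small $\delta$.

(c) Lipschitz continuity follows from (a). Differentiating the solution with respect to its final condition gives

$$\beta_\psi'(y)=\exp\Big(-\int_0^\tau\partial_yD_\psi(X_\psi(t;O^y),t)\,dt\Big)$$

for a nonsurvival outcome. For a survival outcome the integral stops at $y\wedge\tau$. There is also a factor $1-D_\psi(y,y)1\{y\le\tau\}\ge\min(c_0,1)$, because the final condition $(y,y)$ moves in time. The claims about $\beta'_\psi$ follow from these formulas and Assumption 3.1. The last two bounds follow by integrating from $\beta_\psi(0+)=0$. ∎

## Appendix B: Sampling errors

**Lemma B.1.** *Under Assumptions 3.1 and 3.2 the following hold, with $C$ not depending on $Q\in\mathcal P$, $\eta$, $n$, $K$ or the entry.*

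(a) *Entries of $\Phi_n,B_n,W_n$ are bounded and Lipschitz in $\eta$, with constant $C(1+P_nN_\bullet)$. For $\Phi_Q,B_Q,W_Q$ the constant is $C$.*

(b) *Entries of $\Phi_n-\Phi_Q$, $B_n-B_Q$ and $W_n-W_Q$ at a fixed $\eta$ have $L^1(Q^n)$-norm at most $Cn^{-1/2}$.*

(c) *At $\eta_Q$, entries of $\Phi_n-P_n\int(\mathbf h(X_\psi)-\bar{\mathbf h}_Q)\,dM$ have $L^2(Q^n)$-norm at most $C/n$.*

(d) *If $Q_n\in\mathcal U_{\delta_n}$ and $\delta_n\to0$, each fixed entry of $\Phi_{Q_n},B_{Q_n},W_{Q_n}$ converges uniformly in $\eta$ to the corresponding entry for $P$.*

*Proof.* In the parametric model all entries are averages of independent variables bounded by $C(1+N_\bullet)$. Then (a)–(c) are immediate from Lemma A.1(a).

In the Cox model each entry has the form $P_n\int\mathsf p(F,\bar F_n)\,dN$. Here $\mathsf p$ is one of finitely many polynomials, and $F$ is a vector of bounded processes taken from $h_k(X_\psi)$, $\partial_yh_k(X_\psi)\partial_\psi X_\psi$, $L$ and $h_k(X_\psi)L$. This gives (a).

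For (b) and (c) we show that, for any bounded process $F$, adapted or not,

$$E_Q\int|\bar F_n-\bar F_Q|^2\,dN^{(1)}\le C/n,\tag{B.1}$$

where $N^{(1)}$ belongs to the first patient. Fix $(j,t)$. Let $\bar F_n^-$ be the average without the first patient, and let $k$ be the number of other patients at risk. Then $k$ is binomial with parameters $n-1$ and $p_j(t)=E_QR_j(t)$. On the risk set, $r_\theta$ lies between two positive constants. Hence

$$|\bar F_n-\bar F_n^-|\le\frac C{1+k},\qquad E\big(|\bar F_n^--\bar F_Q|^2\mid k\big)\le\frac C{1+k},\qquad E\frac1{1+k}\le\frac1{np_j(t)} .$$

The pair $(\bar F_n^-,k)$ is independent of $N^{(1)}$, and $E_Q\,dN_j(t)\le Cp_j(t)\,dt$. This proves (B.1). Replacing $\bar F_n$ by $\bar F_Q$ leaves an average of independent variables, which gives (b).

At $\eta_Q$ we have $P_n[(\mathbf h-\bar{\mathbf h}_n)\lambda]=0$ at each $(j,t)$. So the difference in (c) is $P_n\int(\bar{\mathbf h}_Q-\bar{\mathbf h}_n)\,dM$. The integrand is predictable for the join of the $n$ filtrations $\mathcal G$, in which the patients' martingales are orthogonal. By (B.1), each entry has second moment at most $C/n^2$.

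For (d), couple $Q_n$ with $P$. For a survival outcome, a jump of $N$ at a time $t\ge Y-\delta$ forces $X_\psi(t)-t\le C\delta$. By (3.2) and Lemma A.1(b), such a jump has probability at most $C\delta$ under every member of $\mathcal P$. So for both kinds of outcome, with probability tending to one the two paths of $N$ coincide. By Lemma A.1(a), the processes $F$ then differ by $O(\delta_n)$ up to the earlier death, and at all times for a nonsurvival outcome.

Together with the uniform moment bounds on $N_\bullet$, this gives pointwise convergence in the parametric model. In the Cox model it also gives $\bar F_{Q_n}(j,t)\to\bar F_P(j,t)$ whenever $ER_j(t)>0$ and $P(Y=t)=0$. Dominated convergence under $dN\,dP$ then gives pointwise convergence. By (a), the convergence is uniform in $\eta$. ∎
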